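# Gutzwiller's trace formula at eigenvalue crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Schrödinger operator with a matrix potential, Gutzwiller's amplitudes are undefined along orbits through a conical intersection, because the linearized flow diverges there. We prove a trace formula that includes such orbits. It holds in every dimension and also covers codimension-one and avoided crossings. An orbit that changes sheet at its conical points contributes at leading order, with a complex Poincaré map, while remaining on one sheet costs a power of $\log(1/h)$.

## 1. Introduction

Consider the operator
$$P=-\tfrac{h^2}{2}\Delta+V(x)+h^{1/2}W(x)\quad\text{on }L^2(\mathbb R^n;\mathbb C^N),\tag{1.1}$$
with $V,W$ Hermitian, and let $E_k$ be its eigenvalues. Gutzwiller's formula [Gu] expresses the smoothed density of states
$$g_\rho(E,h)=\sum_k\chi(E_k)\,\rho\Big(\frac{E-E_k}{h}\Big)$$
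as a sum over closed classical orbits of energy $E$ with period in $\operatorname{supp}\hat\rho$. It is a theorem for scalar operators [Me, CRR]. It extends to systems whose symbols have eigenvalues of constant multiplicity (see [BK]), each eigenvalue generating its own flow.

However, eigenvalues of $V$ cross stably, in codimension two for real matrices and three for complex ones. The conical intersections of molecular physics are of this kind. At such a point the flow branches, and the Hessian of the eigenvalue is not integrable along the orbit, so there is no Poincaré map in the usual sense. This is the *mode conversion problem* of periodic orbit theory. In spin–orbit models, Frisk and Guhr [FG] found numerically that the orbits seen in the spectrum are those that change sheet. Amann and Brack [AB] confirmed this, and noted that they could compute amplitudes for neither kind of orbit.

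We solve this problem for the operators (1.1) at transversal crossings. Informally, Theorem 1.4 says that a closed branching orbit contributes Gutzwiller's term with two changes:

- It is multiplied by one Landau–Zener coefficient for each crossing.
- The Poincaré map is computed from a Jacobi equation with a pole at each conical point. If the orbit changes sheet, one goes around the pole in complex time. Otherwise one cuts the pole off at the time scale $h^{1/2}$.

We turn to the precise statements. Let $N\ge2$, and let $V,W$ be bounded with all their derivatives. Assume $V\ge E_*>E$ outside a compact set. Take $\chi\in C_c^\infty((-\infty,E_*))$ equal to $1$ near $E$, and $\rho(s)=(2\pi)^{-1}\int e^{its}\hat\rho(t)\,dt$ with $\hat\rho\in C_c^\infty((0,\infty))$. The term $W$, which may be zero, allows for avoided crossings and for shifts of $E$ of order $h^{1/2}$. For $z=(x,\xi)$ and unit vectors $v\in\mathbb C^N$ put
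$$p(z)=\tfrac12|\xi|^2+V(x)-E,\qquad \Sigma=\{\det p=0\},\qquad \mathsf H(z,v)=\big(\xi,-\langle\nabla V(x)v,v\rangle\big).$$
Inner products are linear in the first argument.

**Definition 1.1.** A *generalized trajectory* is a Lipschitz curve $\gamma$ in $\Sigma$ whose velocity lies, almost everywhere, in the convex hull of $\{\mathsf H(\gamma,v):v\in\ker p(\gamma),\ |v|=1\}$.

The Poisson relation requires no hypothesis on the crossings.

**Theorem 1.2.** *If no closed generalized trajectory has a period in $\operatorname{supp}\hat\rho$, then $g_\rho(E,h)=O(h^\infty)$.*

Where $\dim\ker p=1$, a generalized trajectory solves $\ddot x=-\nabla\lambda(x)$ for a simple eigenvalue $\lambda$ of $V$. A point of $\Sigma$ is a *transversal crossing* if $\dim\ker p=2$ and the compression of $\xi\cdot\nabla V$ to $\ker p$ has distinct eigenvalues. A *closed branching orbit* is a nonconstant periodic generalized trajectory $\gamma$, together with a period $T_\gamma$, along which $\dim\ker p=1$ except at transversal crossings. These occur at finitely many times $t_j$ in each period, and we take $t=0$ not to be one of them. We call $t_j$ a *transmission* if $\gamma$ passes from the upper to the lower eigenvalue or conversely, and a *reflection* otherwise. The physical terms are diabatic and adiabatic.

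Choose a unit vector $e(t)\in\ker p(\gamma(t))$ with $\langle\dot e,e\rangle=0$, continuous through transmissions (see Lemma 3.1). At a crossing, $e_1=e(t_j-)$ is an eigenvector of the compression of $\xi\cdot\nabla V$. Let $e_2$ be a unit eigenvector orthogonal to it, equal to $e(t_j+)$ at a reflection. Let $b_1,b_2$ be the eigenvalues. With $V_1(x,y)=y\cdot\nabla V(x)+W(x)$ for $y\in\mathbb R^n$, set
$$\beta=|b_2-b_1|,\qquad\sigma=\operatorname{sgn}(b_2-b_1),$$
$$a(y)=\langle V_1e_2,e_2\rangle-\langle V_1e_1,e_1\rangle,\qquad c(y)=\langle V_1e_1,e_2\rangle,\qquad\nu=|c|^2/\beta.$$
We add a subscript $j$ when needed. The functions $a,c$ are affine, and
$$\xi\cdot\nabla a=\sigma\beta,\qquad\xi\cdot\nabla c=0.\tag{1.2}$$
Let $\mathsf A$ and $\mathsf C$ be the Hessians of $a^2/2\beta$ and $\nu$. The *rank* of the crossing is $r=\operatorname{rank}\mathsf C$. It is $0$ at a codimension-one crossing, $1$ at a real conical intersection and $2$ at a complex one. Define
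$$\mathsf r(c)=-i\Big(\frac{2\pi}{\beta}\Big)^{1/2}e^{i\sigma\pi/4}\,\frac{c\,e^{-\pi\nu/2}}{\Gamma(1-i\sigma\nu)},\qquad\text{so that}\quad|\mathsf r(c)|^2=1-e^{-2\pi\nu}.\tag{1.3}$$
Let $c^0$ be the point of $c(\mathbb R^n)\subset\mathbb C$ nearest to $0$, and let $\nu^0=|c^0|^2/\beta$. The *coefficient* of the crossing is
$$\mathsf s=e^{-\pi\nu^0}\ \text{ at a transmission},\qquad\mathsf s=(h/\beta)^{i\sigma\nu^0}\,\mathsf r(c^0)\ \text{ at a reflection}.$$

Between crossings we have the Jacobi equation $\ddot y=-\lambda''(x(t))y$, in which $\lambda''=\pm\mathsf C_j/|t-t_j|+O(1)$ by (4.2) below. Thus $y$ has one-sided limits at $t_j$. So does $\dot y$, after subtraction of a multiple of $\mathsf C_jy(t_j)\log|t-t_j|$. Denote these finite parts by $\dot y^\pm$. We continue solutions by keeping $y$ continuous and imposing
$$\dot y^+-\dot y^-=\begin{cases}i\pi\,\mathsf C_jy&\text{at a transmission},\\-\sigma_j\big(\mathsf A_j+\log(\beta_j/h)\,\mathsf C_j\big)y&\text{at a reflection}.\end{cases}\tag{1.4}$$
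By (1.2), the resulting monodromy on $\mathbb C^{2n}$ fixes $\dot\gamma(0)$ and preserves the linearized energy $\xi\cdot\dot y+\nabla\lambda\cdot y$. The *Poincaré map* $\mathcal P_\gamma$ is the induced map on vectors of zero linearized energy, modulo $\dot\gamma(0)$.

**Definition 1.3.** A *constrained Jacobi field* is a real continuous solution of the Jacobi equation such that $\mathsf C_jy(t_j)=0$ at every crossing, $\dot y^+=\dot y^-$ at transmissions, and $\dot y^+-\dot y^-+\sigma_j\mathsf A_jy\in\operatorname{ran}\mathsf C_j$ at reflections. It is *closed* if its linearized energy vanishes and $(y,\dot y)(T_\gamma)-(y,\dot y)(0)\in\mathbb R\dot\gamma(0)$. The orbit is *nondegenerate* if the only closed constrained Jacobi fields are the multiples of $\dot x$.

Without crossings this is the usual condition. Let $T^\sharp_\gamma$ be the primitive period and $r_\gamma$ the sum of the ranks of the reflections. Define the action and the holonomy by
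$$S_\gamma=\int_0^{T_\gamma}\big(|\xi|^2-h^{1/2}\langle We,e\rangle\big)\,dt,\qquad e(T_\gamma)=B_\gamma e(0).$$

**Theorem 1.4.** *Suppose that, up to time translation, there are finitely many closed generalized trajectories with period in $\operatorname{supp}\hat\rho$, and that each is a nondegenerate closed branching orbit. Then for every $\epsilon>0$,*
$$g_\rho(E,h)=\sum_\gamma\frac{T^\sharp_\gamma}{2\pi}\,\hat\rho(T_\gamma)\,\frac{B_\gamma\,e^{iS_\gamma/h+i\Theta_\gamma}}{\big((-1)^{n-1}\det(I-\mathcal P_\gamma)\big)^{1/2}}\Big(\prod_j\mathsf s_j+\mathcal E_\gamma\Big)+O(h^{1/8-\epsilon}).$$
*Here $|\det(I-\mathcal P_\gamma)|\asymp(\log\frac1h)^{r_\gamma}$ and $\mathcal E_\gamma=O(1/\log\frac1h)$, with $\mathcal E_\gamma=0$ if $r_\gamma=0$.*

*The sign of the square root and the phase $\Theta_\gamma$ are given by the Gaussian integral (5.3). One has $\Theta_\gamma=0$ if $W=0$. In general $\operatorname{Im}\Theta_\gamma$ is bounded and nonnegative, and it vanishes if every transmission has rank $0$.*

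Three cases illustrate the formula.

1. If $W=0$, every transmission has coefficient $1$ and every reflection has coefficient $0$. Up to $O((\log\frac1h)^{-3/2})$, only orbits that always change sheet contribute. This proves the Frisk–Guhr rule for matrix potentials and supplies the amplitudes. Appendix B gives an example in which $\det(I-\mathcal P_\gamma)$ is not real.
2. If all ranks are $0$, as at avoided codimension-one crossings, then $\mathcal P_\gamma$ and $\Theta_\gamma$ are real. The coefficients have moduli $e^{-\pi\nu^0}$ and $(1-e^{-2\pi\nu^0})^{1/2}$.
3. If $c_j^0\ne0$ at every reflection and $\hat\rho(T_\gamma)\neq0$, the term of $\gamma$ has exact order $(\log\frac1h)^{-r_\gamma/2}$.

Nothing is assumed about crossings off the closed orbits. We do not compute the contributions of orbits through non-transversal crossings, and we do not treat momentum-dependent couplings such as the spin–orbit term.

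### Related work

For systems with crossings, the trace near $t=0$ is treated by Ivrii [Iv] and by Assal–Dimassi–Fujiié [ADF]. Theorem 1.2 is of the same kind as the propagation theorems in [Iv]; the trace formula needs a much finer localization. In one dimension there are Bohr–Sommerfeld rules at crossings [CdV2, AF] and a formal expansion over hopping orbits [FY]. I know of no earlier computation of the contribution of closed orbits through conical intersections.

The passage through a single crossing is well understood. Colin de Verdière [CdV1] gave normal forms. Wave packets were analysed by Hagedorn [Ha], Hagedorn–Joye [HJ], Fermanian Kammerer–Gamble–Hari [FGH] and Curely [Cu]. Lemma 3.1 and Section 4 are variants of those results, and the logarithmic renormalization of profiles appears in [FGH]. We include proofs because we need all phases, the term $W$, and polynomial dependence on the profile.

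The use of coherent states for the trace is due to Combescure–Ralston–Robert [CRR]. For weighted estimates in phase space, see Martinez [Ma]. Wunsch–Yang–Zou [WYZ] treat scalar conormal potentials by composing local reflection and transmission operators along branching orbits and evaluating the trace away from the branch points. We use that scheme too. The new steps are the localization at scale $h^{1/2-\epsilon}$ through crossings (Propositions 2.1 and 3.2) and the evaluation of the resulting non-Gaussian trace (Proposition 5.3).

### Outline

Section 2 bounds the propagator in terms of a cost on paths and proves Theorem 1.2. Section 3 shows that closed paths of small cost lie very near closed orbits. Section 4 propagates wave packets along those orbits, and Section 5 computes the trace of the limiting monodromy. Section 6 proves Theorem 1.4. The appendices contain the Landau–Zener connection formula and the example.

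## 2. Propagation of coherent states

Fix a small $\epsilon>0$ and put
$$L=\log(1/h),\qquad\delta=h^{1/2-\epsilon},\qquad\delta'=h^{1/2-2\epsilon},\qquad t_h=h^{3/8}.$$
In an exponent $C\epsilon$, the constant $C$ is independent of $\epsilon$.

Let $U(t)=e^{-it(P-E)/h}$ and $\chi_h=\chi_0(h^{-1/2}(P-E))$, where $\chi_0\in C_c^\infty((-1,1);[0,1])$ equals $1$ near $0$. There are $O(h^{-n})$ eigenvalues in $\operatorname{supp}\chi$, and $\rho$ decays rapidly. Hence
$$g_\rho=\frac1{2\pi}\int\hat\rho(t)\operatorname{Tr}\big(\chi_hU(t)\big)\,dt+O(h^\infty).\tag{2.1}$$

### 2.1. The phase space density

Let $\phi_0(y)=\pi^{-n/4}e^{-|y|^2/2}$ and $D=-i\partial_y$. Define
$$\mathcal W_z\phi(x')=h^{-n/4}e^{i\xi\cdot(x'-x)/h}\phi\Big(\frac{x'-x}{h^{1/2}}\Big),\qquad\mathcal T_\phi u(z)=(2\pi h)^{-n/2}\int u\,\overline{\mathcal W_z\phi}\,dx'.$$
The map $\mathcal T=\mathcal T_{\phi_0}$ is an isometry. We write $\mathcal Ru$ for any finite sum of terms $M(z)\mathcal T_{\phi_z}u(z)$, with bounded matrices $M(z)$ and with $\phi_z$ bounded in Schwartz space. The identity $u=\mathcal T^*\mathcal Tu$ gives
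$$|\mathcal Ru(z)|\le C_kh^{-n}\int\langle h^{-1/2}(z-z')\rangle^{-k}|\mathcal Tu(z')|\,dz'\qquad\text{for all }k.$$
Call a weight $m$ *temperate* if $m(z)\le C\langle h^{-1/2}(z-z')\rangle^Cm(z')$, and put $\|f\|_m^2=\int m|f|^2$. For such weights, Schur's test and Cauchy–Schwarz give
$$\|\mathcal Ru\|_m\le C\|\mathcal Tu\|_m,\qquad m(z)|\mathcal Tu(z)|^2\le Ch^{-n}\|\mathcal Tu\|_m^2.\tag{2.2}$$

By Taylor's formula,
$$\mathcal T_\phi(P-E)u=p\,\mathcal T_\phi u+h^{1/2}\big(\xi\cdot\mathcal T_{D\phi}u+\nabla V\cdot\mathcal T_{y\phi}u+W\mathcal T_\phi u\big)+h\mathcal Ru.\tag{2.3}$$
If $f=\mathcal Tu$, then $\mathcal T_{y\phi_0}u=ih^{1/2}\partial_\xi f$ and $\mathcal T_{D\phi_0}u=-ih^{1/2}\partial_xf-h^{-1/2}\xi f$. For $u=U(t)u_0$ we therefore have the continuity equation
$$\partial_t|f|^2+\operatorname{div}_zJ(f)=2\operatorname{Im}\langle\mathcal Ru,f\rangle,\qquad J(f)=\big(\xi|f|^2,-\langle\nabla Vf,f\rangle\big).\tag{2.4}$$

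Let $\mu_1(z)\le\mu_2(z)$ be the two smallest singular values of $p(z)$. The set $\Omega=\{\mu_1<\delta\}$ lies in a fixed compact set. Outside it, $\|p^{-1}\|\le C\delta^{-1}\langle\xi\rangle^{-2}$. Solving (2.3) for $\mathcal T_\phi u$ there gains a factor $h^\epsilon\langle\xi\rangle^{-1}$, at the price of changing $\phi$ and possibly replacing $u$ by $h^{-1/2}(P-E)u$. Iteration gives
$$\|\langle\xi\rangle\mathcal Tu\|_{L^2(\Omega^c)}=O(h^\infty)\|u\|\qquad\text{if }u=\mathbf 1_{\{|P-E|\le h^{1/2}\}}u.\tag{2.5}$$

Define matrices of norm at most $1$ by
$$\mathcal K_t(z,z_0)v=(2\pi h)^{n/2}\,\mathcal T\big(\chi_hU(t)\mathcal W_{z_0}\phi_0v\big)(z).$$
Applying (2.5) to the eigenfunctions in (2.1), we obtain, for a fixed large ball $\mathcal B$,
$$g_\rho=\frac1{2\pi}(2\pi h)^{-n}\int\!\!\int_{\mathcal B}\hat\rho(t)\operatorname{tr}\mathcal K_t(z,z)\,dz\,dt+O(h^\infty).\tag{2.6}$$

### 2.2. The cost of a path

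Put $\mathsf g=\max(\delta',\min(1,\mu_2))$. This function is uniformly Lipschitz and at least $h^{1/2}$, so it is temperate. For $z\in\Omega$, let $\Pi(z)\neq0$ be the spectral projection of $p(z)$ for $(-\mathsf g,\mathsf g)$. Let $K(z)$ be the convex hull of the vectors $\mathsf H(z,v)$ with $v\in\operatorname{ran}\Pi(z)$ and $|v|=1$. If $\mu_2\ge\delta'$, it is a single point. Define
$$\mathsf d(z,\mathsf v)=\begin{cases}\operatorname{dist}(\mathsf v,K(z)),&z\in\Omega,\\1+|\mathsf v|,&z\notin\Omega,\end{cases}\qquad\mathcal L(z,\mathsf v)=\mathsf d(z,\mathsf v)-\frac{\delta}{\mathsf g(z)}\mathbf 1_\Omega(z).$$
The *cost* of a Lipschitz path is $\int\mathcal L(z,\dot z)\,ds$. Generalized trajectories have nonpositive cost.

Let $\Phi(t,z,z_0)$ be the infimum of the costs of paths from $z_0$ to $z$ in time $t$, with $\Phi(0,z,z_0)=|z-z_0|$. We have $\mathcal L=|\mathsf v|+O(1)$. Replacing an end of a path by a straight segment therefore shows that $\Phi$ is $1$-Lipschitz in $z$ and in $z_0$, and uniformly Lipschitz in $t$. Appending a segment of velocity $\mathsf v$ gives
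$$\partial_t\Phi+\mathsf v\cdot\nabla_z\Phi\le\mathcal L(z,\mathsf v)\tag{2.7}$$
almost everywhere. By continuity in $\mathsf v$, one null set serves for all $\mathsf v$.

**Proposition 2.1.** *For $t\geq0$, $z$ and $z_0$ in bounded sets, $\mathcal K_t(z,z_0)=O(h^\infty)$ uniformly on $\{\Phi(t,z,z_0)\ge\delta\}$.*

*Proof.* Fix $z_0$, a unit vector $v$ and an integer $M$. Replace $\Phi$ by $\min(\Phi,C_0)$, with $C_0$ so large that nothing changes near $\Omega$ or on the given bounded sets. Put
$$\psi(s)=(s+\langle s\rangle)^M,\qquad m=\psi(h^{-1/2}\Phi),\qquad m'=\frac{\psi'(h^{-1/2}\Phi)}{h^{1/2}\mathsf g}.$$
Both weights are temperate and bounded by a power of $1/h$. Set
$$u_k(t)=h^{-k/2}(P-E)^k\chi_hU(t)\mathcal W_{z_0}\phi_0v,\qquad f_k=\mathcal Tu_k,\qquad F(t)=\sum_{k\ge0}2^{-k}\|f_k\|_m^2.$$
Since $\|u_k\|\le1$, estimate (2.5) is uniform in $k$.

On $\Omega$ we have $|f_k-\Pi f_k|\le|pf_k|/\mathsf g$. Hence at each point there is $\mathsf v\in K(z)$ with
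$$\big|J(f_k)-|f_k|^2\mathsf v\big|\le C|f_k||pf_k|/\mathsf g.$$
Integrate (2.4) against $m$ and use (2.7) with this $\mathsf v$, together with (2.2) and (2.5). This yields
$$\frac d{dt}\|f_k\|_m^2\le-\delta\|f_k\|_{m'}^2+C\int_\Omega m'|f_k||pf_k|+C\|f_k\|_m^2+O(h^\infty).$$
By (2.3), $pf_k=h^{1/2}(f_{k+1}+\mathcal Ru_k)$ on $\Omega$. The integral is therefore at most $Ch^{1/2}(\|f_k\|_{m'}^2+\|f_{k+1}\|_{m'}^2)$. After summation in $k$ the first term absorbs it, because $\delta\gg h^{1/2}$. Thus $F'\le CF+O(h^\infty)$.

It remains to bound $F(0)$. Let
$$I_M(t)=\int\langle h^{-1/2}(z-z_0)\rangle^M\,|\mathcal TU(t)\mathcal W_{z_0}\phi_0v|^2\,dz.$$
Equation (2.4) gives $|I_M'|\le C(h^{-1/2}I_{M-1}+I_M)$. By induction, $I_M\le C\langle h^{-1/2}t\rangle^M$ for $|t|\le1$. Since also $m\le Ch^{-M/2}$, we get
$$\|\mathcal TU(h^{1/2}s)\mathcal W_{z_0}\phi_0v\|_{m(0)}^2\le C\langle s\rangle^M\qquad\text{for all }s\in\mathbb R.$$
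Now $u_k(0)$ is the integral of these vectors against the inverse Fourier transform of $s^k\chi_0(s)$, whose Schwartz seminorms grow polynomially in $k$. Hence $F(0)\le C$, and so $F(t)\le C$.

By (2.2), $|\mathcal K_t(z,z_0)v|^2\le C/m(t,z)$. This is at most $Ch^{M\epsilon}$ where $\Phi\ge\delta$. ∎

### 2.3. The Poisson relation

**Lemma 2.2.** *Consider closed paths along a sequence $h\to0$, with periods tending to $T>0$ and costs at most $o(1)$. A subsequence converges uniformly to a closed generalized trajectory of period $T$.*

*Proof.* Since $\delta/\mathsf g\le h^\epsilon$, we have $\int\mathsf d\to0$. So the time spent outside $\Omega$ tends to $0$, and the velocities are bounded up to errors that are $o(1)$ in $L^1$. A subsequence therefore converges to a closed Lipschitz curve $\gamma$ in $\Sigma$.

Unit vectors $v\in\operatorname{ran}\Pi(z)$ satisfy $|p(z)v|\le\delta'$. Fix a convex neighbourhood of the set of velocities allowed at $\gamma(s)$ by Definition 1.1. By compactness it contains $K(z)$ when $z\in\Omega$ is near $\gamma(s)$ and $h$ is small. The short difference quotients of $\gamma$ at $s$ thus lie in its closure. Hence $\dot\gamma(s)$ is allowed wherever it exists. ∎

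Theorem 1.2 follows from (2.6), Proposition 2.1 and Lemma 2.2.

## 3. Dynamics of the branching flow

### 3.1. Trajectories through a crossing

Let $(x_*,\xi_*)$ be a transversal crossing. Extend $e_1,e_2$ to a smooth orthonormal frame of the corresponding rank-two spectral subspace of $V(x)$. In this frame,
$$V=\bar\lambda+\begin{pmatrix}-\sigma w_1&\overline{w_\perp}\\w_\perp&\sigma w_1\end{pmatrix},\qquad w=(w_1,w_\perp)\in\mathbb R\times\mathbb C=\mathbb R^3,$$
with eigenvalues $\bar\lambda\pm|w|$. At $x_*$ we have $w=0$, $dw=(\sigma\,da/2,dc)$ and $w':=dw(\xi_*)=(\beta/2,0)$.

Along a trajectory, let $G(t)$ be the inverse of $p(\gamma(t))$ on $e(t)^\perp$, extended by $Ge=0$.

**Lemma 3.1.** *There are two smooth trajectories $\gamma_1,\gamma_2$ through the crossing at $t=0$, each of which changes sheet. Every generalized trajectory through the crossing agrees with one of them for small $t>0$, and with one of them for small $t<0$. Along $\gamma_k$, both $e(t)$ and $tG(t)$ are smooth, and one may take $e(0)=e_k$.*

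*Proof.* Write $x(t)=x_*+tq(t)$, so that $q$ is continuous and $q(0)=\xi_*$. Then $w(x_*+tq)=t\tilde w(t,q)$, with $\tilde w$ smooth and $\tilde w(0,\xi_*)=w'\neq0$. On each side of $t=0$ the trajectory therefore lies on a single sheet. Newton's equation becomes
$$q(t)=\xi_*+t\int_0^1(1-s)F_\pm(st,q(st))\,ds,\qquad F_\pm=-\nabla\bar\lambda\mp dw^T\tilde w/|\tilde w|.$$
Apply the implicit function theorem to $s\mapsto q(st)$ in $C([0,1])$, with $t$ as a parameter. For each sign it gives a unique local solution, smooth across $t=0$. The statements about $e$ and $G$ follow because $w(x(t))/t$ is smooth and nonzero. ∎

The two curves have the same nonzero $\dot x(0)$, and their values of $\dot\xi(0)$ differ by $\nabla a\ne0$. They therefore meet at a nonzero angle in phase space.

### 3.2. Closed paths of small cost

From now on we assume the hypotheses of Theorem 1.4.

**Proposition 3.2.** *Let $\kappa=h^\theta$ with $0<\theta\le\frac12-2\epsilon$, and let $h$ be small. Let $z(\cdot)$ be a closed path of cost at most $\kappa$, whose period $t$ is within $\kappa$ of $\operatorname{supp}\hat\rho$. Then some time translate $\gamma$ of one of the closed orbits satisfies*
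$$|t-T_\gamma|+\sup_{0\le s\le t}|z(s)-\gamma(s)|\le\kappa L^4.$$

*Proof.* Suppose that this fails along a sequence $h\to0$. Extend the paths periodically. By Lemma 2.2 we may assume that they converge to a closed branching orbit $\gamma=(x_\gamma,\xi_\gamma)$ of period $T$. Translate time so that $\gamma(0)$ is not a crossing and $z(0)-\gamma(0)\perp\dot\gamma(0)$.

*Step 1: the total defect.* Put $\mathsf D=\int\mathsf d\,ds$. Near a crossing time of $\gamma$ we have
$$\frac d{ds}w_1(x(s))\ge C^{-1}-C\mathsf d,\qquad\mu_2\ge|w|.$$
On a fixed small interval about that time,
$$\int\frac{ds}{\mathsf g}\le C\int\frac{\frac d{ds}w_1+C\mathsf d}{\max(|w_1|,\delta')}\,ds\le CL+\frac{C\mathsf D}{\delta'}.$$
Elsewhere $\mathsf g\ge C^{-1}$. Hence $\mathsf D\le\kappa+C\delta L+Ch^\epsilon\mathsf D$, which gives $\mathsf D\le C\kappa$. The length of the path outside $\Omega$ is at most $\mathsf D$. Therefore $\mu_1\le C_1\kappa$ along the whole path, for some $C_1\ge1$.

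*Step 2: the sheets.* Choose $s_j\to t_j$ with $w_1(x(s_j))=0$. Near $s_j$ we have $|w_1|\ge C^{-1}|s-s_j|-C\kappa$. So $\mu_2>C_1\kappa$ except within $O(\kappa)$ of the times $s_j$.

On an interval where $\mu_2>C_1\kappa$, the eigenvalue of $p$ of least modulus is simple and keeps its place in the ordering. Hence
$$\dot x=\xi+O_{L^1}(\kappa),\qquad\dot\xi=-\nabla\lambda(x)+O_{L^1}(\kappa),\tag{3.1}$$
where on $(s_j,s_{j+1})$ the eigenvalue $\lambda$ is the one followed by $\gamma$ on $(t_j,t_{j+1})$. Where $\nabla\lambda$ is undefined we assign it any bounded value. At a transmission the place in the ordering changes, so $\mu_2\le C_1\kappa$ at some time within $O(\kappa)$ of $s_j$. Thus
$$w(x(s_j))=O(\kappa)\quad\text{at a transmission}.\tag{3.2}$$

*Step 3: rescaling.* Let
$$d=|t-T|+|z(0)-\gamma(0)|+\sup_{[0,T]}|x-x_\gamma|.$$
Then $d\to0$ and $|s_j-t_j|\le Cd$. The force in (3.1) differs from that along $\gamma$ by at most $C\min(1,d/|s-t_j|)$ near $t_j$, and by $Cd$ elsewhere. Integration gives $\sup|z-\gamma|\le C(d+\kappa)L$. Our assumption therefore forces $d\ge\kappa L^2$.

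Put $(y,\eta)=(z-\gamma)/d$. The errors in the rescaled equations (3.1) are $O(L^{-2})$ in $L^1$. Away from the $t_j$, both $y$ and the rescaled force are bounded, so $\eta$ is bounded there. Integrating towards $t_j$ gives $|\eta|\le C(1+|\log|s-t_j||)$, and hence
$$|y(s)-y(t_j)|\le C\big(|s-t_j|^{1/2}+L^{-2}\big).\tag{3.3}$$
Along a subsequence, $y\to y_\infty$ uniformly, $\eta\to\dot y_\infty$ away from the $t_j$, and $(t-T)/d\to\tau_\infty$. The limit solves the Jacobi equation. Its linearized energy at $0$ vanishes, since $\mu_1(z(0))=o(d)$. With $\zeta=(y_\infty,\dot y_\infty)$ we have
$$\zeta(T)=\zeta(0)-\tau_\infty\dot\gamma(0),\qquad\zeta(0)\perp\dot\gamma(0),\qquad|\tau_\infty|+|\zeta(0)|+\sup|y_\infty|=1.\tag{3.4}$$

*Step 4: the matching conditions.* In this step take $t_j=0$. Put $w^0=w(x(0))$ and $\mathsf n(w)=w/|w|$. Then $w^0/d\to dw(x_*)y_\infty(0)$, and (3.3) gives
$$w(x(s))=w(x_\gamma(s))+w^0+O\big(d(|s|^{1/2}+L^{-2})\big),\qquad w(x_\gamma(s))=sw'+O(s^2).\tag{3.5}$$
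The force is $-\nabla\bar\lambda-\varsigma\,dw^T\mathsf n(w)$, where $\varsigma=\pm1$ labels the sheet. At a reflection, $\varsigma=\varsigma_\gamma=\sigma$. At a transmission, $\varsigma=-\sigma\operatorname{sgn}(s-s_j)$ and $\varsigma_\gamma=-\sigma\operatorname{sgn}s$. We claim that for fixed small $\varrho>0$,
$$\eta(\varrho)-\eta(-\varrho)=-\frac{dw(x_*)^T}{d}\int_{-\varrho}^{\varrho}\big(\varsigma\,\mathsf n(sw'+w^0)-\varsigma_\gamma\,\mathsf n(sw')\big)\,ds+O(\varrho^{1/2})+o(1).\tag{3.6}$$

For $|s|\ge Cd$, use (3.5) and $\partial^k\mathsf n(w)=O(|w|^{-k})$ with $k=1,2$. They show that the replacements made in (3.6) change the difference of the two forces by
$$O\big(d+d(|s|^{1/2}+L^{-2})/|s|\big).$$
This integrates to $O(d\varrho^{1/2}+d/L)$. For $|s|\le Cd$, rescale $s$ by $d$. The arguments of $\mathsf n$, divided by $d$, then change by $o(1)$, and bounded convergence gives an error $o(d)$. This proves (3.6).

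At a transmission, (3.2) and (3.5) give $s_jw'+w^0=o(d)$. Hence $w^0_\perp=o(d)$, that is, $\mathsf C_jy_\infty(0)=0$. With an error $o(d)$ we may replace $s_j$ in the integral by $-2w^0_1/\beta$. The first component of the integral is then $O(|w^0_\perp|)$. The second has an integrand that is odd about $-2w_1^0/\beta$, so it is $O(d|w^0_\perp|/\varrho)$. Thus $\dot y_\infty(\varrho)-\dot y_\infty(-\varrho)=O(\varrho^{1/2})$.

At a reflection, direct integration shows that the integral equals
$$\big(4w_1^0/\beta+o(d),\ \Lambda w^0_\perp\big)\qquad\text{with }\Lambda\ge C^{-1}\log(1/d).$$
The left side of (3.6) is bounded and $\Lambda\to\infty$. Hence $dw_\perp^Tw^0_\perp=o(d)$. Since $dw_\perp^Tdw_\perp=\beta\mathsf C_j/2$, we again get $\mathsf C_jy_\infty(0)=0$. Modulo $\operatorname{ran}dw_\perp^T=\operatorname{ran}\mathsf C_j$, equation (3.6) becomes
$$\dot y_\infty(\varrho)-\dot y_\infty(-\varrho)=-\sigma_j\mathsf A_jy_\infty(0)+O(\varrho^{1/2}).$$

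Letting $\varrho\to0$ shows that $y_\infty$ is a closed constrained Jacobi field. By nondegeneracy it is a multiple of $\dot x_\gamma$. This contradicts (3.4). ∎

## 4. Propagators along branching trajectories

Let $\|\phi\|_k=\sum_{|\alpha|+|\alpha'|\le k}\|y^\alpha\partial^{\alpha'}\phi\|_{L^2}$. We write $O_*(\cdot)$ for an $L^2$ bound that holds up to a factor $CL^C\|\phi\|_k$, for some fixed $C$ and $k$.

### 4.1. Between crossings

Along a smooth trajectory put
$$\mathcal F(t)=e^{iS(t)/h}\mathcal W_{\gamma(t)},\qquad\dot S=|\xi|^2-h^{1/2}\langle We,e\rangle,$$
$$\lambda_1=\langle V_1e,e\rangle,\qquad\tilde V_1=V_1-\lambda_1,\qquad V_2=\tfrac12(y\cdot\nabla)^2V+y\cdot\nabla W.$$
The equation $ih\partial_tu=(P-E)u$ for $u=\mathcal F\psi$ reads
$$ih\partial_t\psi=\Big(p(\gamma(t))+h^{1/2}\tilde V_1+h\big(-\tfrac12\Delta+V_2\big)+O(h^{3/2}\langle y\rangle^3)\Big)\psi.\tag{4.1}$$
Set $Q=\langle V_2e,e\rangle-\langle GV_1e,V_1e\rangle$. Then $\lambda_1$ and $Q$ are the first and second Taylor terms, in the direction $(y,1)$, of the eigenvalue of $V(x)+\mu W(x)$ as a function of $(x,\mu)$. In particular the Hessian of $Q$ in $y$ is $\lambda''$. By Lemma 3.1, near a crossing at $t=0$,
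$$Q=\frac{R(y)}{t}+Q_0(t,y),\qquad R=-\sigma\nu\text{ on }\gamma_1,\qquad R=\sigma\nu\text{ on }\gamma_2,\tag{4.2}$$
where $Q_0$ is a quadratic polynomial in $y$ with smooth coefficients.

A *profile* is a solution of $i\partial_t\phi=(-\frac12\Delta+Q)\phi$. Near a crossing, $|t|^{iR}\phi(t)$ evolves under the quadratic Hamiltonian $\frac12|D-\log|t|\,\nabla R|^2+Q_0$. Its coefficients are $O(\log^2|t|)$, hence integrable. Its propagator is therefore continuous up to $t=0$ and bounded in every norm $\|\cdot\|_k$. It is an *affine metaplectic* operator, that is, a metaplectic operator composed with a phase space translation and a constant phase. So a profile has one-sided finite parts $\phi^\pm$, with
$$\phi(\pm t_h)=t_h^{-iR}\phi^\pm+O_*(t_h).\tag{4.3}$$
On the classical side these correspond to the finite parts $\dot y^\pm$ of the introduction. At distance at least $t_h$ from the crossing times, each norm $\|\phi(t)\|_k$ changes by at most a power of $L$.

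**Lemma 4.1.** *Let $[t_0,t_1]$ be a bounded interval at distance at least $t_h$ from the crossing times, and let $\phi$ be a profile on it. Then*
$$U(t_1-t_0)\mathcal F(t_0)\big(\phi(t_0)e(t_0)\big)=\mathcal F(t_1)\big(\phi(t_1)e(t_1)\big)+O_*(h^{1/8}).$$

*Proof.* In (4.1) take $\psi=(e+h^{1/2}e'+he'')\phi$, where
$$e'=-GV_1e,\qquad e''=G(i\dot e-\tilde V_1e'-V_2e).$$
The terms of order $1$, $h^{1/2}$ and $h$ cancel. Near a crossing at $t=0$, the coefficients of $e'$ and $Q$ are $O(|t|^{-1})$ and those of $e''$ are $O(t^{-2})$. A time derivative costs one more factor $|t|^{-1}$. The residual divided by $h$ is therefore $O_*(h^{1/2}t^{-2}+h|t|^{-3})$, and it is $O_*(h^{1/2})$ away from crossings. Its integral is $O_*(h^{1/2}/t_h)=O_*(h^{1/8})$, as are the correctors at the endpoints. Duhamel's formula completes the proof. ∎

### 4.2. Across a crossing

Let $\mathcal F_k$ and $e_k(t)$ belong to $\gamma_k$, with $S_k(0)=0$.

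**Lemma 4.2.** *For a Schwartz function $\phi$, up to $O_*(h^{1/8})$,*
$$\begin{aligned}U(2t_h)\mathcal F_1(-t_h)\big(\phi\,e_1(-t_h)\big)={}&\mathcal F_1(t_h)\big(e^{-\pi\nu}\phi\,e_1(t_h)\big)\\&+\mathcal F_2(t_h)\Big(\mathsf r(c)\,e^{-i\sigma a^2/2\beta}\,(\beta t_h^2/h)^{-i\sigma\nu}\phi\,e_2(t_h)\Big).\end{aligned}$$

*Proof.* We may replace $e_k(\pm t_h)$ by $e_k$. Use (4.1) along $\gamma_1$. Let $p_*$ be the value of $p$ at the crossing, $\Pi_*$ the projection onto its kernel, and $G_*$ its inverse on the complement. For $|t|\le t_h$, the operator in (4.1) is
$$p_*+H_1-\tfrac h2\Delta+O(t_h^2\langle y\rangle^3),\qquad H_1=t\big(\xi_*\cdot\nabla V(x_*)-b_1\big)+h^{1/2}\tilde V_1|_{t=0}.$$
For each $y$, solve $ih\partial_t\psi^0=\Pi_*H_1\psi^0$ with $\psi^0(-t_h)=\phi e_1$. This evolution is unitary, and each $y$-derivative costs at most a factor $Ct_h/h^{1/2}$. Thus $h\Delta\psi^0=O_*(t_h^2)$ and $h\partial_t(H_1\psi^0)=O_*(t_h^2)$. It follows that $\psi^0-G_*H_1\psi^0$ solves (4.1) up to $O_*(t_h^2)$. By Duhamel's formula, the true solution is $\psi^0+O_*(t_h^3/h)$, and $t_h^3/h=h^{1/8}$.

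In the variable $s=h^{-1/2}t$, the equation for $\psi^0$ is (A.1). Lemma A.1, with $s_1=h^{-1/8}$, gives the two stated amplitudes. The second comes with an extra factor $e^{-i\vartheta}$, where $\vartheta=\sigma\beta s_1^2/2+as_1$.

This factor is the change of frame. Indeed, (1.2) gives
$$\xi_2-\xi_1=-t\nabla a+O(t^2),\qquad x_2-x_1=-\tfrac12t^2\nabla a+O(t^3),$$
$$S_2-S_1=-\sigma\beta t^2-h^{1/2}t\,a(0)+O(t_h^3).$$
Substituting in the definition of $\mathcal F_k$ yields $\mathcal F_1(t_h)^{-1}\mathcal F_2(t_h)\phi=e^{-i\vartheta}\phi+O_*(h^{1/8})$. This applies to the second amplitude, because by Stirling's formula all derivatives of $\mathsf r$ grow polynomially. ∎

By (4.3), Lemma 4.2 says that finite parts are matched by $\phi^+=\mathsf m\,\phi^-$, where
$$\mathsf m=\begin{cases}e^{-\pi\nu}&\text{at a transmission},\\e^{-i\sigma a^2/2\beta}\,(h/\beta)^{i\sigma\nu}\,\mathsf r(c)&\text{at a reflection}.\end{cases}\tag{4.4}$$

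### 4.3. Conservation of energy

Put $\ell_t=\xi(t)\cdot D+\lambda_1(t,y)$. The Hamilton vector field of its symbol is the constant vector $\dot\gamma(t)$.

The description of $\lambda_1$ and $Q$ as Taylor terms gives $\partial_t\lambda_1=\xi\cdot\nabla_yQ$. Together with $\dot\xi=-\nabla_y\lambda_1$, this shows that $\ell_t$ maps profiles to profiles. At a crossing, (1.2) shows that $\ell$ commutes with functions of $c$. It also shows that conjugation by $e^{-i\sigma a^2/2\beta}$ adds $a$ to $\ell$, which is exactly the jump of $\lambda_1$ at a reflection. Thus the evolution of profiles intertwines the operators $\ell_t$ along a branching trajectory. This remains true if the functions of $c$ in (4.4) are replaced by others.

## 5. The reduced trace

Let $\gamma$ be a nondegenerate closed branching orbit, and let $s$ be at distance at least $2t_h$ from its crossing times. Let $\mathsf M_s$ be the operator that carries a profile from time $s$ to time $s+T_\gamma$, using (4.4).

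Put $X=\dot\gamma(s)$. For $\zeta=(y_0,\eta_0)$ let $\phi_\zeta(y)=e^{i\eta_0\cdot(y-y_0)}\phi_0(y-y_0)$. Fix $\omega\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The trace formula will reduce to the quantity
$$\mathcal I^\omega(\mathsf M)=\frac{|X|}{(2\pi)^n}\int_{X^\perp}\!\int_{\mathbb R}\omega(h^{3\epsilon}|\zeta|)\,\omega(h^{3\epsilon}\tau)\,\langle e^{-i\tau\ell_s}\mathsf M\phi_\zeta,\phi_\zeta\rangle\,d\tau\,d\zeta\tag{5.1}$$
with $\mathsf M=\mathsf M_s$.

### 5.1. Gaussian multipliers

Write $c_j=c_j^0+c_j'$. The affine map $c_j'$ sends $\mathbb R^n$ onto a real subspace $F_j\subset\mathbb C$ of dimension $r_j$, and $\nu_j=\nu_j^0+|c_j'|^2/\beta_j$. For $\operatorname{Re}\alpha_j\ge0$ and $k_j\in F_j$, define $\mathsf M_s(\alpha,k)$ like $\mathsf M_s$, but with the multipliers
$$\exp\big(-\alpha_j|c_j'|^2/\beta_j+ik_j\cdot c_j'\big),$$
still accompanied by $e^{-i\sigma_ja_j^2/2\beta_j}$ at reflections.

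Define $\mathcal P(\alpha)$ like $\mathcal P_\gamma$, with the coefficient of $\mathsf C_j$ in (1.4) replaced by $i\alpha_j$. Then $\mathcal P_\gamma=\mathcal P(\alpha^0)$, where $\alpha_j^0=\pi$ at transmissions and $\alpha_j^0=i\sigma_j\log(\beta_j/h)$ at reflections.

We use two standard facts about metaplectic operators (see [Fo, Hö]).

- Every affine metaplectic operator is a product of two operators with kernels of the form $\mathrm{const}\cdot e^{i\mathcal G(y,y')}$, where $\mathcal G$ is a real quadratic generating function. The factors can be chosen locally continuously.
- Let a metaplectic operator on $L^2(\mathbb R^{n-1})$ cover a map $\mathcal P$ with $\det(I-\mathcal P)\ne0$. Its trace, defined as a Fresnel integral, has square $(-1)^{n-1}/\det(I-\mathcal P)$. Composition with a translation changes the trace by a factor of modulus one.

By the first fact, the integral (5.1) for $\mathsf M_s(\alpha,k)$, without the cutoffs, has the form
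$$\mathcal I(\alpha,k)=C_s\int e^{iq(Y)}\,dY.\tag{5.2}$$
Here $Y$ consists of $\zeta$, $\tau$ and finitely many position variables, including one at each crossing. The phase $q$ is a quadratic polynomial with $\operatorname{Im}q\ge0$. Its Hessian $q''$ and the constant $C_s$ do not depend on $W$ or $k$, and $q$ is homogeneous when both vanish.

As $s$ approaches $t_j$, the only factors that leave a compact family are the multipliers $|s-t_j|^{\pm iR}$. Hence $|C_s|\asymp1$, and the coefficients of $q$ are $O(L+|\alpha|+|k|)$, uniformly in $s$.

We need to describe the null vectors of $q''$, and for this we may take $W=0$ and $k=0$. If $q''Y=0$, then pairing with $\bar Y$ gives $(\operatorname{Im}q'')Y=0$. So the kernel is spanned by real vectors. The same holds for the restriction of $q''$ to any real subspace. For real $Y$, the equations $\nabla q=0$ say the following.

- The position variables lie on a Jacobi field obeying the matching conditions. They satisfy $\mathsf C_jy(t_j)=0$ whenever $\operatorname{Re}\alpha_j>0$.
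- This field starts at $\zeta$ and ends at $\zeta-\tau X$, since $e^{i\tau\ell_s}\phi_\zeta$ is a multiple of $\phi_{\zeta-\tau X}$.
- Its linearized energy vanishes. This is the equation $\partial_\tau q=0$.

The equations $\partial_\zeta q=0$ follow from these.

**Lemma 5.1.** *We have $|\det q''|\asymp|\det(I-\mathcal P(\alpha))|$. Where these are nonzero, $\mathcal I(\alpha,k)$ is independent of $s$, and*
$$\mathcal I(\alpha,0)=\frac{e^{i\Theta(\alpha)}}{\big((-1)^{n-1}\det(I-\mathcal P(\alpha))\big)^{1/2}},\tag{5.3}$$
*where $\Theta(\alpha)$ is the critical value of $q$.*

Formula (5.3) at $\alpha=\alpha^0$ defines $\Theta_\gamma$ and the square root in Theorem 1.4.

*Proof.* First let $\alpha$ be imaginary. Then $\mathsf M=\mathsf M_s(\alpha,k)$ is affine metaplectic and commutes with $\ell_s$. If $\det(I-\mathcal P(\alpha))=0$, the description above gives $\det q''=0$. Suppose therefore that the determinant is nonzero.

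Conjugate $\ell_s$ to $D_1$ by an affine metaplectic operator. After Fourier transformation in $y_1$, the operator $\mathsf M$ acts fibrewise. Its fibre $\mathsf M^0$ at frequency $0$ is affine metaplectic with linear part $\mathcal P(\alpha)$. It is metaplectic when $W=0$ and $k=0$. To see this, note that the symplectic maps fixing $\partial_{y_1}$ are generated by quadratic Hamiltonians independent of $y_1$, and that their Weyl quantizations restrict to the fibre.

The integrand in (5.1), without cutoffs, is invariant under translation of $\zeta$ along $X$. The measure $|X|\,d\zeta$ becomes $d\eta_1\,d\zeta'$, with $\zeta'\in\mathbb R^{2n-2}$. Integration in $\tau$ gives
$$2\pi\langle\mathsf M^0\mathsf T_{\zeta'}\psi_{\eta_1},\mathsf T_{\zeta'}\psi_{\eta_1}\rangle.$$
Here $\mathsf T_{\zeta'}$ is phase space translation, and $\psi_{\eta_1}$ is the partial Fourier transform at $-\eta_1$ of the transformed Gaussian $\phi_0$. Integration in $\zeta'$ gives $(2\pi)^n\|\psi_{\eta_1}\|^2\operatorname{Tr}\mathsf M^0$. Integration in $\eta_1$ then gives $\mathcal I=\operatorname{Tr}\mathsf M^0$. Each of these Gaussian integrations is nondegenerate, so $\det q''\neq0$ and their iteration computes (5.2).

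The pairs $(\mathsf M_s(\alpha,k),\ell_s)$ for different $s$ are conjugate by affine metaplectic operators, by Section 4.3. So this trace does not depend on $s$. Squaring it when $W=0$ and $k=0$ gives
$$\det\big(q''/2\pi i\big)=C_s^2\,(-1)^{n-1}\det(I-\mathcal P(\alpha)).$$
Both sides are polynomials in $\alpha$, so this holds for all $\alpha$. The remaining assertions follow from the formula for a Gaussian integral and from analytic continuation. ∎

If $Y'+iY''$ is the critical point, then $\Theta=q(Y')+\frac12q''Y''\cdot Y''$, so $\operatorname{Im}\Theta\ge0$. If $W=0$, then $\Theta=0$. If all transmissions have rank $0$, then $\mathsf M_s(\alpha^0,0)$ is affine metaplectic, and so $\Theta_\gamma$ is real.

**Lemma 5.2.** *Let $\mathcal J$ be the set of reflections of positive rank, and take $\alpha_j=\alpha_j^0$ and $k_j=0$ for $j\notin\mathcal J$. There is a constant $I_\infty\ne0$ such that*
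$$\mathcal I(\alpha,k)=\prod_{j\in\mathcal J}\alpha_j^{-r_j/2}\,\Big(I_\infty+O\big(\max_{j\in\mathcal J}|\alpha_j|^{-1}\big)\Big)\tag{5.4}$$
*as the $\alpha_j$, $j\in\mathcal J$, tend to infinity in the closed right half-plane. The estimate may be differentiated in $k$ at $k=0$. If $\mathcal J$ is empty, there is no error term.*

*Proof.* Fix $s$ inside a segment between crossings. By an affine change of variables in (5.2), take $u_j=c_j'\in F_j$, $j\in\mathcal J$, among the coordinates.

Consider the restriction of $q''$ to the remaining variables. A real null vector satisfies the equations listed before Lemma 5.1, except that a Lagrange multiplier in $\operatorname{ran}\mathsf C_j$ is added to the jump at each $j\in\mathcal J$. It therefore defines a closed constrained Jacobi field with $\zeta\perp X$. By nondegeneracy it vanishes.

We may thus integrate out the remaining variables. The result is a nonzero constant times
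$$\int\exp\Big(iq_1(u)+\sum_{j\in\mathcal J}\big(ik_j\cdot u_j-\alpha_j|u_j|^2/\beta_j\big)\Big)\,du,$$
with $q_1$ a fixed quadratic polynomial. For large $\alpha_j$ the diagonal part dominates the Hessian, and the Gaussian formula gives (5.4). The estimate is uniform for bounded complex $k$, so Cauchy's inequalities control the derivatives. ∎

Applying Lemma 5.2 with $W=0$ gives $|\det(I-\mathcal P(\alpha))|\asymp\prod_{\mathcal J}|\alpha_j|^{r_j}$. Applying it to the given $W$ then shows that $\operatorname{Im}\Theta_\gamma$ is bounded. This proves the assertions of Theorem 1.4 about $\mathcal P_\gamma$ and $\Theta_\gamma$.

### 5.2. The Landau–Zener multipliers

**Proposition 5.3.** *Uniformly in $s$,*
$$\mathcal I^\omega(\mathsf M_s)=\mathcal I(\alpha^0,0)\Big(\prod_j\mathsf s_j+O(L^{-1})\Big)+O(h^{1/2-C\epsilon}).$$
*The term $O(L^{-1})$ is absent if $r_\gamma=0$.*

*Proof.* For $j\notin\mathcal J$, the multiplier (4.4) is exactly $\mathsf s_j$ times the Gaussian multiplier with parameters $(\alpha_j^0,0)$. For $j\in\mathcal J$ we write it as a superposition of Gaussians. Laplace's formula
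$$\frac1{\Gamma(b)}=\frac1{2\pi}\int_{\mathbb R}e^{1+iv}(1+iv)^{-b}\,dv,\qquad b=2-i\sigma\nu,$$
gives
$$(h/\beta)^{i\sigma\nu}\mathsf r(c)=\mathrm{const}\cdot c\,(1-i\sigma\nu)\int\frac{e^{1+iv}}{(1+iv)^2}\,e^{-\alpha(v)\nu}\,dv,\qquad\alpha(v)=\frac\pi2+i\sigma\log\frac{\beta}{h(1+iv)}.\tag{5.5}$$
Here $\operatorname{Re}\alpha(v)=\frac\pi2+\sigma\arg(1+iv)>0$.

Restricting the integral to $|v|\le h^{-1/2}$ changes the multiplier by $O(h^{1/2}\langle c\rangle^3)$. Make this change at each $j\in\mathcal J$ in chronological order. The earlier factors act on Schwartz space with bounds $L^C$, and the later ones are contractions on $L^2$. Since $\|\phi_\zeta\|_k\le Ch^{-3k\epsilon}$, the total change in (5.1) is $O(h^{1/2-C\epsilon})$.

For $|v|\le h^{-1/2}$ we have
$$|\alpha(v)|\asymp L,\qquad\big(\alpha(v)/\alpha^0\big)^{-r/2}=1+O\big(L^{-1}\log(2+|v|)\big).\tag{5.6}$$
For each choice of the $v_j$, we are left with the integral (5.2), multiplied inside by a polynomial in the $c_j'$ and by the cutoffs. Lemmas 5.1 and 5.2 bound $|\det q''|$ from below, and the coefficients of $q$ are $O(L)$. By Cramer's rule, $|\nabla q(Y)|\ge L^{-C}|Y|$ for real $|Y|\ge h^{-3\epsilon}$. Integration by parts therefore removes the cutoffs, with error $O(h^\infty)$.

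The polynomial is produced by derivatives in $k$. By (5.4), it may be replaced by its value at $c'=0$, with error $O(L^{-1})|\mathcal I(\alpha^0,0)|$. By (5.4) and (5.6), we may then replace $\mathcal I(\alpha(v),0)$ by $\mathcal I(\alpha^0,0)$ with an error of the same size, because $\log(2+|v|)\langle v\rangle^{-2}$ is integrable and $|e^{-\alpha(v)\nu^0}|\le1$. What remains for each $j\in\mathcal J$ is the truncated integral (5.5) at $c=c_j^0$. This equals $\mathsf s_j+O(h^{1/2})$. ∎

## 6. The trace formula

We now prove Theorem 1.4. Call an error *admissible* if it is $O(h^{1/8-C\epsilon})$.

### 6.1. Localization

Apply Propositions 2.1 and 3.2 with $\kappa=\delta'$. The integrand of (2.6) is $O(h^\infty)$ unless $|t-T_\gamma|$ and $\operatorname{dist}(z,\gamma)$ are both at most $h^{1/2-3\epsilon}$, for some closed orbit $\gamma$.

Fix one of the finitely many periods $T$. The orbits of period $T$ form a finite graph in phase space, whose vertices are the crossings. Since $\mathcal K_t$ is bounded, points within $O(t_h)$ of a vertex contribute $O(t_hh^{-6n\epsilon})$, which is admissible.

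On the remaining region write
$$z=z_0+h^{1/2}\zeta,\qquad t=T+h^{1/2}\tau.$$
Here $z_0$ lies on an edge, at time distance at least $2t_h$ from the vertices, and $\zeta$ is orthogonal to the velocity $X$ at $z_0$. These tubes are disjoint, because the curves of Lemma 3.1 meet at a nonzero angle. If $ds$ denotes time along the edge, then
$$h^{-n}\,dz\,dt=\big(1+O(h^{1/2-3\epsilon})\big)\,|X|\,ds\,d\zeta\,d\tau.$$
Insert the cutoffs of (5.1), and replace $\hat\rho(t)$ by $\hat\rho(T)$. The region of integration in $(\zeta,\tau)$ has volume $O(h^{-6n\epsilon})$. So an admissible error in the integrand gives an admissible error in $g_\rho$.

Up to a constant phase, $\mathcal W_z\phi_0=\mathcal W_{z_0}\phi_\zeta$. Let $e$ span $\ker p(z_0)$, and recall that $\|G\|\le C/t_h$. For a unit vector $v\perp e$,
$$\mathcal W_{z_0}(\phi_\zeta v)=(P-E)\mathcal W_{z_0}(\phi_\zeta Gv)+O(h^{1/2-3\epsilon}/t_h).$$
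Since $\|\chi_h(P-E)\|\le h^{1/2}$, such vectors contribute admissibly to the matrix trace. We may thus replace $\operatorname{tr}\mathcal K_t(z,z)$ by
$$\big\langle\chi_hU(t)\mathcal W_{z_0}(\phi_\zeta e),\,\mathcal W_{z_0}(\phi_\zeta e)\big\rangle.\tag{6.1}$$

### 6.2. Discarding the branches that do not return

Call a parametrized closed orbit of period $T$ starting at $z_0$ a *loop*. Propagate $\mathcal W_{z_0}(\phi_\zeta e)$ by Lemmas 4.1 and 4.2. The packet splits in two at each crossing. We follow a piece for as long as its trajectory is the beginning of a loop. The number of pieces is bounded, all crossings occur at times in $[2t_h,T-2t_h]$, and all errors are admissible.

Consider a piece abandoned at time $t_1\le T-t_h$, a time $t_h$ after a crossing. It has the form $u=\mathcal W_{z_1}(\phi\,e(t_1))$, with $\|\phi\|_2\le h^{-C\epsilon}$. We claim that its contribution to (6.1) is admissible.

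Put $\kappa=h^{2/5}$ and write $u=\mathcal T^*\mathcal Tu$. The part of $\mathcal Tu$ outside $\{|z'-z_1|\le\kappa/4\}$ has norm $O(h\kappa^{-2}\|\phi\|_2)$, which is admissible. So it suffices to show that $\mathcal K_{t-t_1}(z,z')=O(h^\infty)$ inside this ball. By Proposition 2.1, this holds if $\Phi(t-t_1,z,z')\ge\delta$.

Suppose instead that $\Phi(t-t_1,z,z')<\delta$. The Lipschitz property gives $\Phi(t-t_1,z_0,z_1)<\kappa$. The trajectory from $z_0$ to $z_1$, which has nonpositive cost, then extends to a closed path of period $t$ and cost at most $\kappa$. By Proposition 3.2, this path stays within $\kappa L^4=o(t_h)$ of a closed orbit $\gamma'$, necessarily of period $T$.

The point $\gamma'(0)$ must lie on the same edge as $z_0$. After a time translation of size $o(t_h)$, the orbit $\gamma'$ is a loop. The two outgoing branches at a crossing are $C^{-1}t_h$ apart after time $t_h$. So $\gamma'$ takes the same branches as the piece up to time $t_1$. This contradicts the fact that the piece was abandoned, and proves the claim.

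Up to an admissible error, (6.1) is therefore
$$\sum_{\text{loops}}B_\gamma e^{iS_\gamma/h}\big\langle\chi_hU(h^{1/2}\tau)\mathcal W_{z_0}(\mathsf M_s\phi_\zeta\,e),\,\mathcal W_{z_0}(\phi_\zeta e)\big\rangle,\tag{6.2}$$
where each loop is written as $\gamma(s+\cdot)$.

### 6.3. Summation over the orbits

By the spectral theorem,
$$(1-\chi_h)\int\omega(h^{3\epsilon}\tau)\,U(h^{1/2}\tau)\,d\tau=O(h^\infty).$$
So $\chi_h$ may be dropped from (6.2) under the $\tau$-integral. Next, with $e'=-GV_1e$, Taylor expansion at $z_0$ gives
$$h^{-1/2}(P-E)\,\mathcal W_{z_0}\big((e+h^{1/2}e')\phi\big)=\mathcal W_{z_0}\big((e+h^{1/2}e')\ell_s\phi\big)+O_*(h^{1/2}/t_h).$$
By Duhamel's formula, for $|\tau|\le2h^{-3\epsilon}$ the operator $U(h^{1/2}\tau)$ acts on the profile in (6.2) as $e^{-i\tau\ell_s}$, up to an admissible error.

As $z_0$ runs over the graph, each loop $\gamma(s+\cdot)$ with $0\le s<T^\sharp_\gamma$ occurs exactly once, apart from the omitted intervals of length $O(t_h)$. Summing over $T$, we obtain
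$$g_\rho=\sum_\gamma\frac{\hat\rho(T_\gamma)}{2\pi}\,B_\gamma e^{iS_\gamma/h}\int\mathcal I^\omega(\mathsf M_s)\,ds+O(h^{1/8-C\epsilon}),$$
where the integral is over a set of length $T_\gamma^\sharp-O(t_h)$. Proposition 5.3 and (5.3) now give Theorem 1.4, since $\epsilon$ is arbitrarily small. ∎

## Appendix A. The Landau–Zener connection formula

The following formula is classical [Ze]. We derive it by Majorana's transform method [Mj] in order to fix the phases.

**Lemma A.1.** *Fix $\beta>0$ and $\sigma=\pm1$. Let $a\in\mathbb R$, $c\in\mathbb C$, $\nu=|c|^2/\beta$ and $s_1\ge1$. Suppose that*
$$iu_1'=\bar cu_2,\qquad iu_2'=cu_1+(\sigma\beta s+a)u_2,\qquad u(-s_1)=(1,0).\tag{A.1}$$
*Then, up to $O((1+|a|+|c|)^3/s_1)$,*
$$u_1(s_1)=e^{-\pi\nu},\qquad u_2(s_1)=e^{-i(\sigma\beta s_1^2/2+as_1)}\,e^{-i\sigma a^2/2\beta}\,(\beta s_1^2)^{-i\sigma\nu}\,\mathsf r(c).$$

*Proof.* The evolution is unitary, so we may assume $|a|\le\beta s_1/2$. We may also assume $c\ne0$. The variable $\beta^{1/2}(s+\sigma a/\beta)$ reduces the system to $\beta=1$ and $a=0$. The resulting shift of the endpoints changes the factors $|s|^{\pm i\nu}$ below by $O(\nu|a|/s_1)$. Complex conjugation, with $c$ replaced by $-\bar c$, reduces to $\sigma=1$.

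The vectors $|s|^{i\nu}(1,-c/s)$ and $|s|^{-i\nu}e^{-is^2/2}(\bar c/s,1)$ solve the reduced system up to $O(\langle c\rangle^3s^{-2})$. By unitarity, on each half-line they are within $O(\langle c\rangle^3/|s|)$ of exact solutions. It remains to connect the two half-lines.

An exact solution is the Fourier transform, in the sense of distributions,
$$u(s)=\frac{e^{-\pi\nu/2}}{\bar c\,\Gamma(-i\nu)}\int\big(\bar c\,k_+^{-1-i\nu},\ k_+^{-i\nu}\big)\,e^{ik^2/2-iks}\,dk.$$
The singularity at $k=0$ contributes $e^{-\pi\nu/2}(is)^{i\nu}+o(1)$ to $u_1$. This is $|s|^{i\nu}$ as $s\to-\infty$ and $e^{-\pi\nu}s^{i\nu}$ as $s\to+\infty$. The stationary point $k=s$ is present only for $s>0$. Since $\Gamma(1-i\nu)=-i\nu\Gamma(-i\nu)$, it contributes $\mathsf r(c)s^{-i\nu}e^{-is^2/2}+o(1)$ to $u_2$. All other contributions tend to zero. ∎

## Appendix B. An example with a complex Poincaré map

Take $n=N=2$, $W=0$ and $E>0$. On a large ball let
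$$V(x)=\tfrac12(x_1^2+\varpi^2x_2^2)+\begin{pmatrix}x_1&\varkappa x_2\\\varkappa x_2&-x_1\end{pmatrix},$$
and extend $V$ so that it exceeds $E+1$ outside. The axis $x_2=0$ carries two orbits of period $2\pi$, namely $x_1=\pm x_1^0(t)$ with $x_1^0=\sqrt{1+2E}\cos t-1$. Each is transmitted twice through the origin. Each spends time $\theta=2\arccos\big((1+2E)^{-1/2}\big)<\pi$ on the upper sheet.

Assume that none of $2\varpi$, $\varpi\theta/\pi$ and $\pi/\theta$ is an integer. We claim that for small $\varkappa\ne0$ these are the only closed generalized trajectories with period near $2\pi$, and that they are nondegenerate.

Let $\varkappa\to0$ and let the periods tend to $2\pi$. A subsequence of the trajectories converges to one for $\varkappa=0$. There $\ddot x_2=-\varpi^2x_2$, so $x_2=0$. The limit is thus made of an even number of excursions from the origin, each lasting $\theta$ or $2\pi-\theta$. Since $\pi/\theta\notin\mathbb Z$, there is exactly one of each kind.

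The approximating trajectories therefore change sheet twice. For $\varkappa\neq0$ they can do so only at $x=0$. On the upper sheet, $x_2$ solves
$$\ddot x_2+\big(\varpi^2+\varkappa^2(x_1^2+\varkappa^2x_2^2)^{-1/2}\big)x_2=0,$$
with zero boundary values, on an interval of length tending to $\theta$. On this interval $|x_1|$ is comparable to the distance to the endpoints. By Hardy's inequality, the term containing $\varkappa$ is $O(\varkappa^2)$ as a map $H_0^1\to H^{-1}$. Since $\varpi\theta\notin\pi\mathbb Z$, it follows that $x_2=0$. So the trajectory is one of our two orbits.

The same argument shows that the second component of a constrained Jacobi field vanishes. If the linearized energy is zero, the first component is then a multiple of $\dot x_1$. This proves the claim.

Theorem 1.4 therefore applies when $\hat\rho$ is supported near $2\pi$. By (1.4), for both orbits $\mathcal P_\gamma$ is the monodromy of the Hill equation
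$$\ddot y+\Big(\varpi^2+\frac{\varkappa^2}{x_1^0(t)+i0}\Big)y=0.$$
Since $\int_0^{2\pi}(x_1^0+i0)^{-1}dt=-2\pi i/\sqrt{2E}$, first-order perturbation theory gives
$$\det(I-\mathcal P_\gamma)=2-2\cos2\pi\varpi-\frac{2\pi i\,\varkappa^2\sin2\pi\varpi}{\varpi\sqrt{2E}}+O(\varkappa^4).$$
This is not real, so the amplitude cannot be written in terms of a real Poincaré map and an integer Maslov index.
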